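# The kurtosis correction at the hard edge: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelman, Guionnet and Péché computed the $1/n$ correction, proportional to the fourth cumulant of the entries, to the law of the smallest singular value of a complex Gaussian divisible matrix. We give a short proof that requires no asymptotic expansion of the correlation kernel. After rescaling by its exact critical point, the kernel is the Bessel kernel plus a remainder whose Lipschitz constant is small, so the remainder cancels when two ensembles are compared. Six moments suffice, and the error improves from $o(1/n)$ to $O(n^{-3/2})$.

## 1. Universality and its first correction

The law of the smallest singular value of a large, nearly square random matrix depends very little on the entries. It was computed for Gaussian matrices by Edelman [6]. The same limit was obtained for Gaussian divisible matrices by Ben Arous and Péché [2], and in general by Tao and Vu [15]. At finite $n$ the entries do leave a trace, and one would like to know its size and its shape.

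Edelman, Guionnet and Péché [7, Theorem 3.1] answered this question for complex Gaussian divisible matrices. Their proof starts from a double contour integral for the correlation kernel and expands each factor to order $1/n$ near four pairs of critical points. It draws on the steepest descent analysis of [2], on exponential concentration for the spectral measure, and on known asymptotics for the mean of linear statistics. The outcome is that the fourth cumulant acts by displacing the critical point.

In this article we keep that mechanism and dispense with the expansion. We use one critical point and straight contours, and we only bound the oscillatory double integral, without ever evaluating it. The probabilistic part is one resolvent computation away from the spectrum. We do not discuss the separate result of [7] on the bulk of Wigner matrices.

Several ingredients come from earlier work. The kernel formula we start from is due to Desrosiers and Forrester [5]; see also [8, 11]. Crossing the contours at the exact critical point, so that the limiting kernel is a residue and the rest is $O(n^{-1/2})$, is the method of Johansson [10, Theorem 2.1] for the sine kernel. We also follow him in estimating the phase one eigenvalue at a time. The resolvent computation is of a standard type [1, Chapter 9], and its fourth cumulant term is known; see for instance [12]. What we add is the Lipschitz bound of Proposition 4.3, which makes an $O(n^{-1/2})$ estimate sufficient for a statement at order $1/n$.

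## 2. Discussion

### 2.1. Example: square matrices

Suppose that the entries of a Gaussian divisible $n\times n$ matrix $M$ have complex variance $1$, with i.i.d. real and imaginary parts of excess kurtosis $\gamma$. The complex fourth cumulant is then $\gamma/2$. In the Gaussian case $n\lambda_{\min}(M^*M)$ is exactly exponential, and Theorem 3.1 below reads

$$
\mathbb P\big(n\lambda_{\min}(M^*M)>s\big)=e^{-s}\Big(1-\frac{\gamma s}{2n}\Big)+O(n^{-3/2}).
$$

To first order, the kurtosis is a change of scale.

### 2.2. Why an upper bound is enough

Condition on the non-Gaussian part of the matrix. Its spectrum $y$ determines a number $v$, and we shall see that $nv\lambda_{\min}$ has a determinantal law with kernel $B+R_y$, where $B$ is the Bessel kernel.

The remainder $R_y$ is not negligible at order $1/n$. However, its Lipschitz constant in $y$ is $O(n^{-1/2})$, while the spectra of two of our ensembles are typically within $O(1/n)$ of each other in the relevant distance. Their remainders therefore differ by $O(n^{-3/2})$. Only the change of scale $v$ is left, and its mean is easy to compute.

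## 3. Model and results

Fix $a,b>0$ and an integer $\nu\ge0$, and put $p=n+\nu$. We consider the $p\times n$ matrix

$$M=W+aV,$$

where:

- $V$ has i.i.d. standard complex Gaussian entries, with $\mathbb E|V_{jk}|^2=1$;
- $W$ is independent of $V$ and has independent, not necessarily identically distributed, entries such that

$$
\mathbb E W_{jk}=\mathbb E W_{jk}^2=0,\qquad \mathbb E|W_{jk}|^2=b,\qquad \mathbb E|W_{jk}|^4=2b^2+\kappa_4,\qquad \mathbb E|W_{jk}|^6\le L. \tag{1}
$$

Set $\sigma^2=a^2+b$, and let

$$F_n(s)=\mathbb P\big(\sigma^2\lambda_{\min}(V^*V)\le s/n\big)$$

be the Gaussian distribution function with the same variance.

**Theorem 3.1.** *For every $s_0>0$, uniformly in $0\le s\le s_0$,*

$$
\mathbb P\Big(\lambda_{\min}(M^*M)\le\frac sn\Big)=F_n(s)+\frac{\kappa_4}{\sigma^4n}\,sF_n'(s)+O(n^{-3/2}).
$$

**Note.** This contains [7, Theorem 3.1], where $b=1/4$, the entries have subexponential tails, and the error is $o(1/n)$. The condition $\mathbb EW_{jk}^2=0$ follows from the standing convention of [7, Section 2.1] that real and imaginary parts are i.i.d. The least of the $n$ squared singular values of $M$ is written $\lambda_{\min}(MM^*)$ there.

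Let $F_\infty=\lim F_n$. Bornemann [3] and Perret and Schehr [14] proved that

$$F_n(s)=F_\infty(s)+\frac{\nu}{2n}\,sF_\infty'(s)+O(n^{-2}). \tag{2}$$

We use (2) only for the following consequence.

**Corollary 3.2.** *For each $s>0$,*

$$
\mathbb P\Big(\lambda_{\min}(M^*M)\le\frac sn\Big)=F_\infty(s)+\Big(\frac\nu2+\frac{\kappa_4}{\sigma^4}\Big)\frac{sF_\infty'(s)}{n}+O(n^{-3/2}).
$$

**Note.** Corollary 3.2 of [7] is printed with $\nu$ in place of $\nu/2$. The value $\nu/2$ is the one that agrees with Theorem 4.2 of that paper.

## 4. The hard edge of the Gaussian divisible ensemble

The theorem is unchanged when $M$ is divided by $a$, so we take $a=1$ and put

$$v_0=\frac1{\sigma^2}=\frac1{1+b}.$$

Constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $\nu,b,L,s_0$. We assume that $n$ is large and that $0\le s\le s_0$.

### 4.1. Reminder on the deformed Laguerre ensemble

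Let $y=(y_1,\dots,y_n)$ be the eigenvalues of $W^*W/n$. By unitary invariance of $V$, the conditional gap probability

$$\Phi(y)=\mathbb P\big(\lambda_{\min}(M^*M)>s/n\mid W\big)$$

depends on $W$ only through $y$. It is continuous on $[0,\infty)^n$, being the Gaussian measure of a translate of a fixed set. Put

$$
P(z)=\prod_{i=1}^n(z+y_i),\qquad \phi(t)=\sum_{k\ge0}\frac{(-t)^k}{k!\,(k+\nu)!},
$$

and note that $|\phi(t)|\le e^{2\sqrt{|t|}}$.

**Proposition 4.1** ([5, Proposition 5]). *If the $y_i$ are positive and distinct, then $\Phi(y)=\det(I-K)_{L^2(0,s)}$, where*

$$
K(x,x')=x^\nu\int_0^\infty w^\nu\phi(x'w)\sum_{i=1}^n\operatorname*{Res}_{z=-y_i}\Big[\frac{\phi(xz)}{w-z}\,\frac{e^{-nw}P(w)}{e^{-nz}P(z)}\Big]\,dw .
$$

This is an exact identity at finite $n$. The Appendix derives it in our normalization.

### 4.2. The kernel at its critical point

Define

$$m_y(z)=\frac1n\sum_{i=1}^n\frac1{z+y_i}.$$

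A positive critical point of $e^{-nz}P(z)$ is a solution of $m_y(v)=1$. There is at most one, and it satisfies $v\le1$. Let $\mathcal Y$ be the set of $y$ for which $v=v(y)$ exists and $v\ge v_0/2$. In particular $0\in\mathcal Y$, with $v(0)=1$.

For $y\in\mathcal Y$ and $\zeta\notin(-\infty,-1]$, set

$$
q_i=\frac v{v+y_i}\in(0,1],\qquad H_y(\zeta)=\sum_{i=1}^n\log(1+q_i\zeta)-nv\zeta .
$$

Let $\Gamma=\{re^{\pm2\pi \mathrm i/3}:r\ge0\}$, oriented upward. We introduce the kernels

$$
B(x,x')=x^\nu\int_0^1u^\nu\phi(xu)\phi(x'u)\,du,
$$

$$
R_y(x,x')=\frac1{2\pi \mathrm i}\int_{-1}^\infty d\omega\int_\Gamma d\zeta\;A\;\frac{e^{H_y(\omega)-H_y(\zeta)}}{\omega-\zeta},
$$

where the amplitude

$$A=x^\nu(1+\omega)^\nu\phi\big(x'(1+\omega)\big)\phi\big(x(1+\zeta)\big)$$

does not depend on $y$ or $n$. Up to conjugation and scale, $B$ is the Bessel kernel. Finally, let

$$
g_y(t)=\det(I-B-R_y)_{L^2(0,t)}=\sum_{k\ge0}\frac{(-t)^k}{k!}\int_{[0,1]^k}\det\big[(B+R_y)(tu_i,tu_j)\big]_{i,j=1}^k\,du. \tag{3}
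$$

**Lemma 4.2.** *For $y\in\mathcal Y$, the function $g_y$ is entire and $\Phi(y)=g_y(vs)$.*

*Proof.* For the moment let $v>0$ be arbitrary in the definitions above. For $\omega>-1$ and $\zeta\in\Gamma$ we have

$$
|\omega-\zeta|^2=\omega^2+\omega|\zeta|+|\zeta|^2\ge|\omega||\zeta|, \tag{4}
$$

as well as $0<1+q_i\omega\le1+|\omega|$ and $|1+q_i\zeta|^2\ge3/4$. The factor $e^{nv(\zeta-\omega)}$ decays exponentially, and $A$ grows subexponentially. Hence $R_y$ converges absolutely, is entire in $(x,x')$, and is continuous in $y$ for fixed $v$. By Hadamard's inequality, (3) is entire in $t$ and continuous in $y$. It is therefore enough to treat positive, distinct $y_i$.

Integrate the bracket in Proposition 4.1 over $z\in v(1+\Gamma)$ and close the contour to the left. It encloses every $-y_i$. It encloses the pole $z=w$, whose residue is $-\phi(xw)$, exactly when $w<v$. Thus

$$
\sum_i\operatorname*{Res}_{z=-y_i}[\,\cdots]=\mathbf 1_{w<v}\,\phi(xw)+\frac1{2\pi \mathrm i}\int_{v(1+\Gamma)}[\,\cdots]\,dz .
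$$

Substituting $w=v(1+\omega)$ and $z=v(1+\zeta)$ gives $K(x,x')=v\,(B+R_y)(vx,vx')$, which proves the claim. ∎

The main estimate is stated in terms of

$$
d(y,\tilde y)=\frac1n\sup_{|\zeta|\le1/8}\big|H_y''(\zeta)-H_{\tilde y}''(\zeta)\big|.
$$

**Proposition 4.3.** *For $y,\tilde y\in\mathcal Y$ and complex $|t|\le s_0+1$,*

$$
|g_y(t)|\le C,\qquad |g_y(t)-g_{\tilde y}(t)|\le Cn^{-1/2}\big(d(y,\tilde y)+e^{-cn}\big).
$$

*Proof.* **The phase.** The equation $m_y(v)=1$ says that $\sum q_i=nv$. Hence

$$
H_y'(\zeta)=-\zeta\sum_i\frac{q_i^2}{1+q_i\zeta},\qquad \Sigma:=\sum_iq_i^2\ge nv^2\ge \frac{nv_0^2}4,
$$

where we used the Cauchy–Schwarz inequality. Along the two contours,

$$
\frac d{dr}H_y(\pm r)=-r\sum_i\frac{q_i^2}{1\pm q_ir}\le-\frac{r\,\Sigma}{1+r}\qquad(\pm r>-1),
$$

$$
\frac d{dr}\operatorname{Re}H_y\big(re^{\pm2\pi \mathrm i/3}\big)=\frac r2\sum_i\frac{q_i^2(1+q_ir)}{1-q_ir+q_i^2r^2}\ge\frac{r\,\Sigma}{2(1+r)} .
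$$

Put $\psi(r)=r^2/(1+r)$, $\Psi=\psi(|\omega|)+\psi(|\zeta|)$ and $\Lambda_y=H_y(\omega)-H_y(\zeta)$. Integrating from $H_y(0)=0$, we get

$$
\operatorname{Re}\Lambda_y\le-\tfrac14\Sigma\,\Psi\le-3c_0n\Psi,\qquad c_0=v_0^2/48. \tag{5}
$$

**The difference of two phases.** Write $d=d(y,\tilde y)$. The function $H_y-H_{\tilde y}$ and its derivative vanish at $0$. So if $|\omega|,|\zeta|\le1/8$, then $|\Lambda_y-\Lambda_{\tilde y}|\le nd\,\Psi$, and (5) gives

$$|e^{\Lambda_y}-e^{\Lambda_{\tilde y}}|\le nd\,\Psi\, e^{-3c_0n\Psi}.$$

Otherwise $\Psi\ge\psi(1/8)=1/72$, and we bound each exponential separately by (5). In both cases

$$
|e^{\Lambda_y}-e^{\Lambda_{\tilde y}}|\le C\,(d+e^{-cn})\,e^{-2c_0n\Psi}. \tag{6}
$$

**Integration.** Let $|x|,|x'|\le s_0+1$. Since $\psi(r)\ge r-1$, we have $|A|\le Ce^{\Psi}\le Ce^{c_0n\Psi}$. By (4) and the bound $\psi(r)\ge\frac12\min(r,r^2)$,

$$
\int_{-1}^\infty\!\int_\Gamma\frac{|A|\,e^{-2c_0n\Psi}}{|\omega-\zeta|}\,|d\zeta|\,d\omega\le C\Big(\int_0^\infty e^{-c_0n\psi(r)}\frac{dr}{\sqrt r}\Big)^2\le Cn^{-1/2}.
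$$

Together with (5) and (6), this yields

$$
|R_y|\le Cn^{-1/2},\qquad |R_y-R_{\tilde y}|\le Cn^{-1/2}(d+e^{-cn}). \tag{7}
$$

By Hadamard's inequality, the $k\times k$ determinant in (3) is at most $k^{k/2}C^k$. Replacing its rows one at a time, we see that it changes by at most $k^{1+k/2}C^k\sup|R_y-R_{\tilde y}|$ when $y$ is replaced by $\tilde y$. Summing over $k$ completes the proof. ∎

Since $|H_y''|\le2n$ on $|\zeta|\le1/8$, we always have $d\le4$. Taking $\tilde y=0$ and using Cauchy's estimates, we obtain, for $y\in\mathcal Y$ and $0\le t\le s_0$,

$$
|g_0'(t)|+|g_0''(t)|\le C,\qquad g_y'(t)=g_0'(t)+O(n^{-1/2}). \tag{8}
$$

### 4.3. Comparison of two gap probabilities

For $\operatorname{Re}z>0$ let

$$m(z)=\frac{\sqrt{1+4b/z}-1}{2b},$$

the Marchenko–Pastur counterpart of $m_y$. We use only its analyticity and the following properties:

$$
zm(1+bm)=1,\qquad \operatorname{Re}m>0,\qquad m(v_0)=1,\qquad m'(v_0)=-\frac1{(1+2b)v_0^2}. \tag{9}
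$$

Define

$$
\eta(y)^2=\int_0^{2\pi}\big|(m_y-m)\big(v_0+\tfrac12v_0e^{\mathrm i\theta}\big)\big|^2d\theta,\qquad \delta(y)=(1+2b)\,v_0\,\big(m_y(v_0)-1\big).
$$

**Proposition 4.4.** *For all $y,\tilde y\in[0,\infty)^n$, with $\eta=\eta(y)+\eta(\tilde y)$,*

$$
\Phi(y)-\Phi(\tilde y)=v_0s\,g_0'(v_0s)\,\big(\delta(y)-\delta(\tilde y)\big)+O\big(\eta^2+n^{-1/2}\eta+e^{-cn}\big).
$$

*Proof.* The quantities $\Phi$, $\delta$ and $g_0'(v_0s)$ are bounded. We may therefore assume that $\eta$ is below a small constant, since otherwise the term $O(\eta^2)$ absorbs everything.

By Cauchy's formula, $m_y-m$ and $m_y'-m'$ are $O(\eta)$ on the disc $|z-v_0|\le v_0/4$. For real $|h|\le v_0/4$, it follows that

$$
m_y(v_0+h)-1=\big(m_y(v_0)-1\big)+m'(v_0)h+O(\eta|h|+h^2).
$$

The first term on the right is $O(\eta)$ and $m'(v_0)<0$, so the left side vanishes at some $h=O(\eta)$. Thus $y\in\mathcal Y$, and (9) gives

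$$
v=v_0\big(1+\delta(y)\big)+O(\eta^2),\qquad \delta(y)=O(\eta). \tag{10}
$$

The same holds for $\tilde y$ and $\tilde v=v(\tilde y)$.

For $|\zeta|\le1/8$, the point $v(1+\zeta)$ lies in the above disc, and

$$
\frac1nH_y''(\zeta)=v^2m_y'\big(v(1+\zeta)\big)=v_0^2\,m'\big(v_0(1+\zeta)\big)+O(\eta).
$$

Hence $d(y,\tilde y)=O(\eta)$. By Lemma 4.2,

$$
\Phi(y)-\Phi(\tilde y)=\big[g_y(vs)-g_{\tilde y}(vs)\big]+\int_{\tilde vs}^{vs}g_{\tilde y}'(t)\,dt .
$$

The bracket is $O(n^{-1/2}\eta+e^{-cn})$ by Proposition 4.3. The integrand equals $g_0'(v_0s)+O(n^{-1/2}+\eta)$ by (8). Now apply (10). ∎

### 4.4. Where the fourth moment enters

From now on $y$ is random.

**Proposition 4.5.** *Under assumption* (1),

$$
\mathbb E\,\eta(y)^2=O(n^{-2}),\qquad \mathbb E\,\delta(y)=\frac1n\Big(\frac{\kappa_4}{\sigma^4}-\nu b\Big)+O(n^{-3/2}).
$$

We use two standard inequalities.

The first is the Efron–Stein inequality [4, Section 3.1]. If $Z$ is a square integrable function of independent variables, and $Z_k$ is a function of all of them but the $k$th, then $\mathbb E|Z-\mathbb EZ|^2\le\sum_k\mathbb E|Z-Z_k|^2$.

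The second is [1, Lemma B.26]. If $\chi$ has independent centred coordinates of variance one and bounded sixth moments, and $N$ is a deterministic matrix, then $\mathbb E|\chi^*N\chi-\operatorname{tr}N|^3\le C(\operatorname{tr}NN^*)^{3/2}$.

In particular, let $u$ be a column of $X=W/\sqrt n$ or of $X^*$, and let $\|N\|\le C$. Then

$$
\mathbb E\Big|u^*Nu-\frac bn\operatorname{tr}N\Big|^3\le Cn^{-3/2}. \tag{11}
$$

Expanding the square and using (1), we also have

$$
\mathbb E\Big(u^*Nu-\frac bn\operatorname{tr}N\Big)^2=\frac{b^2}{n^2}\operatorname{tr}N^2+\frac{\kappa_4}{n^2}\sum_jN_{jj}^2. \tag{12}
$$

Both formulas apply conditionally when $N$ is random and independent of $u$.

*Proof of Proposition 4.5.* All estimates are uniform in $|z-v_0|\le v_0/2$. We write $O_2(\varepsilon)$ for a random variable whose $L^2$ norm is $O(\varepsilon)$. Let $u_1,\dots,u_p$ be the columns of $X^*$, and set

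$$
G=(z+X^*X)^{-1},\qquad G_k=(z+X^*X-u_ku_k^*)^{-1},\qquad Q_k=u_k^*G_ku_k,
$$

$$
\beta_k=\frac bn\operatorname{tr}G_k,\qquad \beta_k'=\frac bn\operatorname{tr}G_k^2,\qquad \bar m=\mathbb E\,m_y(z)=\frac1n\mathbb E\operatorname{tr}G,\qquad \alpha=1+b\bar m .
$$

Every resolvent here has norm at most $2/v_0$, and its quadratic form has nonnegative real part. Consequently $1+Q_k$, $1+\beta_k$ and $\alpha$ all have modulus at least $1$.

**Fluctuations.** The matrix $G_k-G=G_ku_ku_k^*G_k/(1+Q_k)$ has rank at most one and bounded norm, hence bounded trace norm. By (11),

$$
\operatorname{tr}G_k-\operatorname{tr}G=\frac{u_k^*G_k^2u_k}{1+Q_k}=\frac{\beta_k'}{1+\beta_k}+O_2(n^{-1/2}). \tag{13}
$$

The variable $Z_k=\operatorname{tr}G_k-\beta_k'/(1+\beta_k)$ does not depend on $u_k$. The Efron–Stein inequality therefore gives $\mathbb E|\operatorname{tr}G-n\bar m|^2\le C$, so that

$$
m_y(z)=\bar m+O_2(n^{-1}),\qquad \beta_k=b\bar m+O_2(n^{-1}). \tag{14}
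$$

Put $\xi_k=Q_k-b\bar m$. As $\beta_k-b\bar m$ is bounded, (11) and (14) give $\mathbb E|\xi_k|^3=O(n^{-3/2})$.

**Diagonal entries.** Let $\hat u_j$ be the $j$th column of $X$, and let $\hat G_j=(z+XX^*-\hat u_j\hat u_j^*)^{-1}$. The Schur complement formula reads

$$G_{jj}^{-1}=z\,(1+\hat u_j^*\hat G_j\hat u_j).$$

By the same rank one bound,

$$\operatorname{tr}\hat G_j=\operatorname{tr}(z+XX^*)^{-1}+O(1)=\operatorname{tr}G+O(1).$$

So (11) and (14) give $G_{jj}=(z\alpha)^{-1}+O_2(n^{-1/2})$. Averaging over $j$ and taking expectations shows that $(z\alpha)^{-1}=\bar m+O(n^{-1/2})$. Since $\sum_j|(G_k-G)_{jj}|\le C$, we conclude that

$$
\frac1n\sum_j\mathbb E\,(G_k)_{jj}^2=\bar m^2+O(n^{-1/2}). \tag{15}
$$

**The mean.** By (13) and (14),

$$
\mathbb E\xi_k=\frac bn\,\mathbb E(\operatorname{tr}G_k-\operatorname{tr}G)=\frac{b\,\mathbb E\beta_k'}{n\alpha}+O(n^{-3/2}).
$$

By (12), (14) and (15),

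$$
\mathbb E\xi_k^2=\mathbb E(Q_k-\beta_k)^2+\mathbb E(\beta_k-b\bar m)^2=\frac{b\,\mathbb E\beta_k'}n+\frac{\kappa_4\bar m^2}n+O(n^{-3/2}).
$$

Insert these into the identity

$$
\frac1{1+Q_k}=\frac1\alpha-\frac{\xi_k}{\alpha^2}+\frac{\xi_k^2}{\alpha^3}-\frac{\xi_k^3}{\alpha^3(1+Q_k)} .
$$

The terms in $\beta_k'$ cancel, leaving

$$
\mathbb E\frac1{1+Q_k}=\frac1\alpha+\frac{\kappa_4\bar m^2}{n\alpha^3}+O(n^{-3/2}).
$$

On the other hand,

$$n-z\operatorname{tr}G=\sum_{k=1}^pu_k^*Gu_k=p-\sum_{k=1}^p\frac1{1+Q_k}.$$

Take expectations and multiply by $\alpha/n$. By (9), $z\bar m\alpha-1=z(\bar m-m)(1+b\bar m+bm)$, so we obtain

$$
z(\bar m-m)(1+b\bar m+bm)=\frac1n\Big(\frac{\kappa_4\bar m^2}{\alpha^2}-\nu b\bar m\Big)+O(n^{-3/2}). \tag{16}
$$

The factor $1+b\bar m+bm$ has real part at least $1$, and therefore $\bar m-m=O(1/n)$. Together with (14), this proves the bound on $\mathbb E\,\eta(y)^2$.

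At $z=v_0$ we have $\bar m=1+O(1/n)$ and $\alpha=\sigma^2+O(1/n)$. The left side of (16) is then $\mathbb E\,\delta(y)+O(n^{-2})$, and the second claim follows. ∎

### 4.5. End of the proof

*Proof of Theorem 3.1.* Let $\tilde W$ have i.i.d. complex Gaussian entries of variance $b$, independent of $W$ and $V$. Let $\tilde y$ be the spectrum of $\tilde W^*\tilde W/n$. The matrix $\tilde W$ satisfies (1) with $\kappa_4=0$, and $\tilde W+V$ has the law of $\sigma V$. Hence $\mathbb E\Phi(\tilde y)=1-F_n(s)$.

Take expectations in Proposition 4.4, and apply Proposition 4.5 to both $y$ and $\tilde y$. The terms $\nu b$ cancel, and

$$
\mathbb P\big(\lambda_{\min}(M^*M)>s/n\big)=1-F_n(s)+\frac{\kappa_4}{\sigma^4n}\,v_0s\,g_0'(v_0s)+O(n^{-3/2}).
$$

Lemma 4.2 with $y=0$ says that $1-F_n(s)=g_0(v_0s)$. Thus $v_0s\,g_0'(v_0s)=-sF_n'(s)$, and the theorem follows. ∎

*Proof of Corollary 3.2.* By the first bound in (7) and Hadamard's inequality, $g_0(t)=\det(I-B)_{L^2(0,t)}+O(n^{-1/2})$ on complex discs. Cauchy's estimate gives $F_n'(s)=F_\infty'(s)+O(n^{-1/2})$. Insert this and (2) into Theorem 3.1. ∎

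## Appendix. Derivation of Proposition 4.1

The formula is known [5, 8, 11], and we include a proof only for completeness. For $x>0$ and $Y\in\mathbb R$, put $\rho(Y,x)=x^\nu e^{-x-Y}\phi(-xY)$. Termwise integration gives

$$
\int_0^\infty e^{-\theta x}\rho(Y,x)\,dx=(1+\theta)^{-\nu-1}e^{-\theta Y/(1+\theta)},\qquad\theta>-1. \tag{17}
$$

**The joint density.** Fix $W$, put $Y_i=ny_i$, and let $\lambda_j$ be the eigenvalues of $M^*M$. Write $\Delta$ for the Vandermonde determinant. For a positive definite $\Theta$ with distinct eigenvalues $\theta_i$, Gaussian integration gives

$$
\mathbb E\,e^{-\operatorname{tr}\Theta M^*M}=\det(I+\Theta)^{-p}\,e^{-\operatorname{tr}\Theta(I+\Theta)^{-1}W^*W}.
$$

The Harish-Chandra–Itzykson–Zuber formula [9, 13] states that the Haar average of $e^{-\operatorname{tr}U\Theta U^*N}$, for Hermitian $N$ with distinct eigenvalues $\mu_j$, is $c_n\det[e^{-\theta_i\mu_j}]/(\Delta(\theta)\Delta(\mu))$. Replace $\Theta$ by $U\Theta U^*$ above and apply this formula on both sides. Since $\Delta(\theta/(1+\theta))=\Delta(\theta)\prod_i(1+\theta_i)^{1-n}$, we get

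$$
\mathbb E\,\frac{\det[e^{-\theta_i\lambda_j}]}{\Delta(\lambda)}=\frac{\det\big[(1+\theta_i)^{-\nu-1}e^{-\theta_iY_j/(1+\theta_i)}\big]}{\Delta(Y)} .
$$

The density of $M$ is at most a constant times that of $\sqrt2V$. The symmetric density $f$ of the $\lambda_j$ is therefore at most a constant times $\Delta(x)^2\prod_jx_j^\nu e^{-x_j/2}$, and $f/\Delta$ is integrable. By antisymmetry, the left side above is the Laplace transform of $n!f/\Delta$. By (17) and uniqueness of Laplace transforms,

$$f(x)=\frac{\Delta(x)\det[\rho(Y_i,x_j)]}{n!\,\Delta(Y)}.$$

**The kernel.** For a polynomial $h$, define

$$
\mathsf Th(Y)=\int_0^\infty\rho(Y,x)h(x)\,dx,\qquad \mathsf Sh(x)=\int_0^\infty\rho(-x,w)h(-w)\,dw .
$$

Expanding (17) in powers of $\theta$ shows that both operators preserve the degree of polynomials. It also shows that $\mathsf{TS}$ is the identity, because the maps $\theta\mapsto\theta/(1\pm\theta)$ are mutually inverse and the prefactors cancel.

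Let $\ell_i$ be the Lagrange polynomials for the nodes $Y_1,\dots,Y_n$, and let $h_i=\mathsf S\ell_i$. Then $\int_0^\infty h_i(x)\rho(Y_j,x)\,dx=\delta_{ij}$, and $\det[h_i(x_j)]$ is a nonzero multiple of $\Delta(x)$. Andréief's identity gives

$$
\mathbb P(\lambda_{\min}>t)=\det\Big[\delta_{ij}-\int_0^th_i(x)\rho(Y_j,x)\,dx\Big]=\det(I-\hat K)_{L^2(0,t)},
$$

where $\hat K(x,x')=\sum_i\rho(Y_i,x)h_i(x')$. Finally,

$$
\ell_i(-nw)=\prod_{j\ne i}\frac{w+y_j}{y_j-y_i}=\operatorname*{Res}_{z=-y_i}\frac{P(w)}{(w-z)P(z)} .
$$

Substituting $w\to nw$ in the integral defining $h_i$, we find $n^{-1}\hat K(x/n,x'/n)=e^{(x'-x)/n}K(x,x')$. The exponential factor is a conjugation and does not affect the determinant. ∎
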